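\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\av}{\operatorname{av}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}}
\newcommand{\QED}{\hfill Q.E.D.\medskip}
\title{\bf The Harnack estimate for the CR Yamabe flow on non-spherical three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove a differential Harnack inequality, with an absolute constant and the optimal gradient coefficient, for the Yamabe flow starting from any closed pseudohermitian three-manifold with vanishing torsion and positive Tanaka-Webster curvature. The CR structure need not be spherical. In the spherical case we find the best constant. If the initial torsion is arbitrary, no such inequality holds, even on the standard CR sphere.
\end{abstract}

\section{Introduction}

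Let $(M,J)$ be a closed, connected, strictly pseudoconvex CR manifold of dimension 3. The Yamabe problem of Jerison and Lee [JL] asks for a contact form $\theta$ whose Tanaka-Webster curvature $W$ is constant. Its parabolic counterpart is the unnormalized Yamabe flow
\begin{equation}\label{flow}
\partial_t\theta=-2W\theta .
\end{equation}
This paper is about the hypotheses under which $W$ satisfies a Harnack estimate along (\ref{flow}). For a constant $\Lambda$ and a Legendrian vector field $\eta$, consider the Harnack quantity
\begin{equation}
Z_\Lambda(\theta,\eta)=2\Delta_bW+\Lambda\frac Wt+\langle\nabla_bW,\eta\rangle+\frac18W|\eta|^2 .
\end{equation}
Chang and Cheng [CC] proved that $Z_1+W^2\ge0$, provided that the initial curvature is positive, the initial torsion vanishes, and $J$ is spherical. Up to scaling and finite coverings, these hypotheses leave only a one-parameter family of initial structures (see section 6). Without the last one, every positively curved metric on $S^2$ yields an example. In section 5 we remove that hypothesis, and also the term $W^2$.

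\st{Theorem A.} There is an absolute constant $\Lambda$ with the following property. Let $(M,J,\hat\theta)$ be any closed pseudohermitian 3-manifold with vanishing torsion and positive Tanaka-Webster curvature. Then, as long as the flow (\ref{flow}) starting from $\hat\theta$ exists,
\begin{equation}\label{main}
Z_\Lambda(\theta,\eta)\ge0
\end{equation}
for all Legendrian $\eta$. Equivalently, $2\Delta_b\log W+\Lambda/t\ge0$. The coefficient $\frac18$ cannot be lowered, whatever the value of $\Lambda$.

\medskip
Integration along paths gives the following Harnack inequality.

\st{Theorem B.} In the situation of Theorem A, for $x_1,x_2\in M$ and $0<t_1<t_2$,
\begin{equation}
\frac{W(x_2,t_2)}{W(x_1,t_1)}\ge\Big(\frac{t_2}{t_1}\Big)^{-2\Lambda}
\exp\Big(-\inf_\gamma\int_{t_1}^{t_2}\Big(\frac1{16}|\dot\gamma|^2_{\theta_{(t)}}-2W(\gamma(t),t)\Big)dt\Big),
\end{equation}
where $\gamma$ runs over the Legendrian paths with $\gamma(t_1)=x_1$ and $\gamma(t_2)=x_2$.

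\medskip
Under the hypotheses of [CC] we determine the best constant in section 6.

\st{Theorem C.} For spherical $J$, the smallest $\Lambda$ for which (\ref{main}) always holds is
$$\Lambda_*=\max_{1<r\le2}\ \frac{(r^2-r)^{2/3}}{2r-1}\int_r^2\frac{ds}{(s^2-s)^{2/3}}\ <\ \frac13 .$$

In section 7 we show that the hypothesis on the torsion cannot be dropped.

\st{Theorem D.} For every $\epsilon>0$ there is a solution of (\ref{flow}) on the standard CR 3-sphere, defined on some interval $[0,2\tau]$, such that $W>0$, $tW\le\epsilon$, and $W(x,2\tau)<\epsilon W(x,\tau)$ at some point $x$. In particular, there is no constant $C$ such that $\partial_tW+CW^2+CW/t\ge0$ for all solutions with $W>0$.

\medskip
Our proof gives no numerical value for $\Lambda$ in Theorem A. We do not decide whether the particular inequality $Z_1+W^2\ge0$ holds for all non-spherical $J$.

The estimate of [CC] was modelled on those of Hamilton [H1] and Chow [Ch]. Chang, Chiu and Wu [CCW] obtained a further Li-Yau-Hamilton inequality, again for spherical $J$ and vanishing torsion, and the Harnack quantity was applied to solitons in [CCC]. Li-Yau inequalities for a fixed subelliptic operator are proved in [CKL] and [BY], with a loss in the gradient coefficient. For long-time existence, convergence and non-convergence of the flow, see [Ho], [HSW] and [AHP].

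When $J$ is not spherical the flow creates torsion at once, and the maximum principle argument of [CC] no longer applies. What survives is invariance under the initial characteristic field. The quotient surface stays positively curved, and we work there. We borrow the midpoint argument of Cheeger and Colding [ChC], the monotonicity formula of Alt, Caffarelli and Friedman [ACF], the Ahlfors-Schwarz lemma (see [O]), and the passage from harmonic functions to Poisson's equation by dyadic replacement (see [CJKS]). The example in Theorem D uses the homogenization effect of Cioranescu and Murat [CM].

\section{Basics derived from the flow}

Our conventions are those of [CC]: $d\theta=i\theta^1\wedge\theta^{\bar1}$, $\Delta_bh=h_{,1\bar1}+h_{,\bar11}$ and $|\nabla_bh|^2=2|h_{,1}|^2$. Write $\theta=u^2\hat\theta$ and $u=e^\lambda$, and put
$$L=4\hat\Delta_b-\hat W,\qquad P=4\Delta_b-W,\qquad \Box=\partial_t-4\Delta_b,\qquad dm=\theta\wedge d\theta .$$
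Then $Ph=u^{-3}L(uh)$, so $W=-u^{-3}Lu$. The flow reads $u_t=-Wu$, and $\partial_t\,dm=-4W\,dm$. By [CC, Lemmas 2.1 and 2.3],
\begin{equation}\label{evol}
\Box W=2W^2,\qquad \partial_t(\Delta_bh)=\Delta_bh_t+2W\Delta_bh-2\langle\nabla_bW,\nabla_bh\rangle .
\end{equation}
By the maximum principle, $W>0$ is preserved, and
\begin{equation}\label{ode}
\min W(\cdot,s)\le\frac1{2(t-s)}\quad\mbox{if the flow exists up to time } t>s .
\end{equation}

\st{Lemma 2.1.} Let $\mu(t)$ solve $\mu'=2\mu^2$. Put $h=W-\mu$ and $q=\Delta_bW+\frac14h^2$. Then
\begin{equation}\label{hq}
\Box h=2(W+\mu)h,\qquad \Box q=6Wq+(\mu-\tfrac12W)h^2 .
\end{equation}
If $W\ge0$, $p>1$, and $\psi>0$ is Lipschitz and independent of $t$, then
\begin{equation}\label{Lp}
\frac d{dt}\int W^p\psi\,dm\le\int\Big((2p-4)W+\frac p{p-1}|\nabla_b\log\psi|^2\Big)W^p\psi\,dm .
\end{equation}

\st{Proof.} From (\ref{evol}) we get the equation for $h$, and
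$$\Box(\Delta_bW)=6W\Delta_bW+2|\nabla_bW|^2,\qquad \Box(\tfrac14h^2)=(W+\mu)h^2-2|\nabla_bW|^2 .$$
The gradient terms cancel in the sum. For (\ref{Lp}), integrate by parts and complete the square in $\nabla_bW$. \QED

From now until the end of section 5, $\hat\theta$ is the initial form of Theorem A. Thus $u=1$ at $t=0$, and $u$ decreases in $t$.

The torsion vanishes, so the characteristic field $\hat T$ preserves $(J,\hat\theta)$. The closure of its flow is a torus of automorphisms. Choose $T_j\to\hat T$ in the Lie algebra of this torus, each generating a circle. The form $\hat\theta/\hat\theta(T_j)$ has characteristic field $T_j$, so it is torsion free, and its curvature is positive for large $j$. By uniqueness, the flows starting from these forms are invariant under the torus. Hence they solve the uniformly parabolic equation $u^2u_t=Lu+4\hat T^2u$, and they converge smoothly to the given flow on compact time intervals. It therefore suffices to prove (\ref{main}) when $\hat T$ generates a circle action.

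In that case $\Sigma=M/S^1$ is a closed oriented 2-orbifold with finitely many cone points. The Levi form of $\hat\theta$ descends to a metric $\hat g$ with Gauss curvature $\hat W$, and that of $\theta$ descends to $g=u^2\hat g$. Let $\nabla$, $\Delta$, $K$, $dv$, $D$ be the gradient, Laplacian, Gauss curvature, area element and diameter of $g$. Balls $B(x,r)$ refer to $g$. We regard invariant functions as functions on $\Sigma$. Then, dropping a constant factor in $dm$,
$$|\nabla_bh|=|\nabla h|,\qquad \Delta_bh=\Delta h+2\langle\nabla\lambda,\nabla h\rangle,\qquad dm=u^2dv .$$

\st{Lemma 2.2.} Put $k=\hat Wu^{-2}>0$. Then $4\Delta u=(k-W)u$, and
\begin{equation}\label{K}
K=\tfrac34k+\tfrac14W+|\nabla\lambda|^2,\qquad K-\Delta\lambda=\tfrac12(k+W)+2|\nabla\lambda|^2 .
\end{equation}
Moreover, for every smooth $h$ on $\Sigma$,
\begin{equation}\label{gap}
\int(\Delta_bh)^2dm\ge\int W|\nabla h|^2dm .
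\end{equation}

\st{Proof.} The first identity is $W=-u^{-3}Lu$. Combined with $K=k-\Delta\lambda$ it gives (\ref{K}). For a vector field $X$ the weighted Bochner formula reads
$$\int(\operatorname{div}_mX)^2dm=\int\big(\operatorname{tr}(\nabla X\circ\nabla X)+K|X|^2-2\nabla^2\lambda(X,X)\big)dm .$$
Add these identities for $X=\nabla h$ and $X=J\nabla h$. The trace terms sum to $|\nabla^2h|^2-2\det\nabla^2h\ge0$. The other terms on the right sum to $2(K-\Delta\lambda)|\nabla h|^2\ge(W+4|\nabla\lambda|^2)|\nabla h|^2$. On the left, $(\operatorname{div}_mJ\nabla h)^2=4\langle\nabla\lambda,J\nabla h\rangle^2\le4|\nabla\lambda|^2|\nabla h|^2$. This proves (\ref{gap}). (Compare the eigenvalue estimate of [CCY].) \QED

The letters $C$, $c$ and $\alpha\le1$ denote positive absolute constants, which may change from line to line. We write $\av$ and $\av^m$ for averages with respect to $dv$ and $dm$.

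Since $K>0$, we have the volume and Laplacian comparison theorems, Buser's $L^1$ Poincar\'e inequality [Bu], and the following facts ([SY], [LY], [H2]). Their proofs are unchanged on $\Sigma$, because a minimizing geodesic has no cone point in its interior.

\begin{itemize}
\item[(R1)] If $h\ge0$ and $\Delta h\ge-Cr^{-2}h$ on $B=B(x,r)$, then $h(x)\le C\av_Bh$.
\item[(R2)] If $r\le D/10$, $h\in H^1_0(B(x,r))$ and $|\Delta h|\le1$, then $|h|\le Cr^2$, and $|\nabla h|\le Cr$ on $B(x,r/2)$.
\item[(R3)] For a fixed $g$, let $0<V\le S$ solve $V_t=4\Delta V$ on $\Sigma$ for $t>0$. Then
$$4|\nabla V|^2\le VV_t+V^2/t,\qquad 4t|\nabla\log V|^2\le\log(S/V),$$
and $|\partial_t^jV|+\sqrt t\,|\nabla\partial_t^jV|\le CSt^{-j}$ for $j\le2$. Also, $e^{4t\Delta}1_{B(y,1)}\le C\exp(-(d(y,\cdot)-1)_+^2/Ct)$.
\end{itemize}

\section{Volume and curvature estimates}

The surfaces $(\Sigma,g)$ may be arbitrarily collapsed, and $u$ has no uniform lower bound. The term $|\nabla\lambda|^2$ in (\ref{K}) nevertheless controls the measure $m$.

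\st{Lemma 3.1.} Fix a time. Let $B=B(x,r)$ and $u_B=(\av_Bu^2)^{1/2}$.
\begin{itemize}
\item[(a)] $\av_B\big((u/u_B)^{5/2}+(u_B/u)^{5/2}\big)\le C$.
\item[(b)] $m(B(x,R))\le C(R/r)^3m(B)$ for $R\ge r$.
\item[(c)] $\int_B|h-\av^m_Bh|^2dm\le Cr^2\int_B|\nabla h|^2dm$ for all smooth $h$.
\item[(d)] If $r\le D$, $A\ge1$ and $|\nabla\log\psi|\le1/r$ on $\Sigma$, then
$$\int_{\{W>Ar^{-2}\}}\psi\,dm\le CA^{-\alpha}\int_\Sigma\psi\,dm .$$
\end{itemize}

\st{Proof.} Consider a unit speed geodesic, minimizing on $[0,\ell]$. Let $j(s)$ be the area density along it, in polar coordinates about its initial point. Put $a=j'/j$, $b=|\nabla\lambda|$ and $\sigma=\ell-s$. Then $a'+a^2+K=0$ and $b^2\le K$. Since $j$ is positive and concave, $-1/\sigma\le a\le1/s$. Define
$$e_1=sa^2-a+sK=-(sa)',\qquad e_2=\sigma a^2+a+\sigma K=-(\sigma a)' .$$
The integral of $e_1$ over any subinterval of $(0,\ell/2]$ is at most 2. So is that of $e_2$ over any subinterval of $[\ell/2,\ell)$. Completing squares gives
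$$a+2b\le e_1+\frac2s,\qquad b\le e_1+\frac1{2s},\qquad a+\frac52b\le3e_2+\frac7{8\sigma},$$
as well as $sK\le e_1+\frac1{4s}$ and $\sigma K\le e_2+\frac1{4\sigma}$. Integrating, we obtain for $s_1\le s_2\le\ell/2$ and $0<\epsilon<\frac12$
\begin{gather}
(ju^2)(s_2)\le C(s_2/s_1)^2(ju^2)(s_1),\qquad \int_{s_2/2}^{s_2}b\,ds\le C,\label{g1}\\
\int_{\ell/2}^\ell e^{\frac52|\lambda(s)-\lambda(\ell/2)|}j(s)\,ds\le C\ell\,j(\ell/2),\label{g2}\\
\int_{\epsilon\ell}^{(1-\epsilon)\ell}K\,ds\le\frac C{\epsilon\ell}.\label{g3}
\end{gather}
By concavity, $j\le2j(\ell/2)$ everywhere and $j\ge\frac12j(\ell/2)$ on $[\ell/4,\ell/2]$. When we integrate over a ball in polar coordinates, $\ell$ is the smaller of the radius and the cut distance.

(a) Put $\beta=5/2$. By (\ref{g1}) and (\ref{g2}),
$$\int_0^\ell u(s)^\beta j\,ds\le C\int_0^\ell u(s/2)^\beta j\,ds,\qquad \int_0^\ell\Big(\frac{u(s/2)}{u(s)}\Big)^\beta j\,ds\le C\int_0^\ell j\,ds .$$
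Let $[y,z]$ denote the midpoint of $y$ and $z$, defined for almost all pairs. For $z\in B$, the first inequality in polar coordinates about $z$ gives $\int_Bu^\beta dv\le C\int_{B(z,2r)}u([y,z])^\beta dv(y)$. Multiply by $u(z)^{-\beta}$, integrate over $z\in B$, and apply the second inequality about $y$:
$$\int_Bu^\beta dv\int_Bu^{-\beta}dv\le C\int_{B(x,3r)}\int_{B(y,2r)}\frac{u([y,z])^\beta}{u(z)^\beta}\,dv(z)\,dv(y)\le C|B|^2 .$$
Now (a) follows from Jensen's inequality.

(b) By (\ref{g1}) and (\ref{g2}), $\int_0^\ell ju^2\le C\int_0^{\ell/2}ju^2\le C(\ell/\ell')^3\int_0^{\ell'/2}ju^2$ for $\ell'\le\ell$. Integrate over the directions at $x$.

(c) Let $\mathcal M$ and $\mathcal M_m$ be the maximal operators for $dv$ and $dm$. Buser's inequality, summed over dyadic balls, gives $|h-\av_Bh|\le Cr\,\mathcal M(|\nabla h|1_{B(x,Cr)})$ on $B$. By (a) and H\"older's inequality, $\mathcal MG\le C(\mathcal M_mG^{9/5})^{5/9}$ for $G\ge0$. By (b), $\mathcal M_m$ is bounded on $L^{10/9}(m)$. This proves (c) with $B(x,Cr)$ on the right. For a doubling measure on a geodesic space the enlargement can be removed ([SC, Chapter 5]).

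(d) Put $\epsilon=A^{-1/4}$; we may assume that it is small. Since $r\le D$, reverse doubling gives $|B(x,\epsilon r)|\le C\epsilon^\alpha|B|$. This accounts for the radial geodesics with $\ell<\epsilon r$. On any other one, the two end pieces of length $\epsilon\ell$ carry a fraction at most $C\epsilon$ of $j\,ds$. By (\ref{g3}) and $W\le4K$, the part of the remainder on which $W>Ar^{-2}$ carries a fraction at most $C/(A\epsilon^3)=C\epsilon$. So $\{W>Ar^{-2}\}$ occupies a fraction at most $CA^{-\alpha}$ of the area of $B$. By (a), the same holds for $m$, with a smaller $\alpha$. Finally cover $\Sigma$ by $r$-balls with bounded overlap. On each of them $\psi$ varies by a bounded factor. \QED

By [SC, Chapter 5] and [St], (b) and (c) imply the scale-invariant $L^6$ Sobolev inequality on balls for $m$. In particular, as $W>0$,
\begin{equation}\label{dir}
r\le D/10,\quad h\in H^1_0(B(x,r)),\quad|Ph|\le A\quad\Longrightarrow\quad|h|\le CAr^2 .
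\end{equation}
They also imply Moser's estimates, which we state next. Put $Q_r=B(x,r)\times[t-r^2,t]$, with the ball taken at time $t$.

\st{Lemma 3.2.} Suppose that $r^2W\le C$ on $\Sigma\times[t-r^2,t]$, and that $\Box h=Uh+G$ on $Q_r$ with $r^2|U|\le C$.
\begin{itemize}
\item[(a)] $\sup_{Q_{r/2}}|h|\le C(\av^m_{Q_r}|h|^p)^{1/p}+Cr^2\sup_{Q_r}|G|$ for $1\le p\le2$.
\item[(b)] $\osc_{Q_{\epsilon r}}h\le C\epsilon^\alpha\sup_{Q_r}(|h|+r^2|G|)$ for $0<\epsilon<1$.
\item[(c)] If $h>0$ and $G=0$, then $h(y,s)\le Ch(x,t)$ for $y\in B(x,r/2)$ and $\frac14r^2\le t-s\le\frac34r^2$.
\end{itemize}

\st{Proof.} On this time interval the metrics are uniformly equivalent, and so are the measures. Thus the proofs in [SC, Chapter 5] and [St] apply, once we account for $\partial_t\,dm=-4W\,dm$. In the estimates for powers of $h$, this only adds a term of order zero with coefficient $O(r^{-2})$. In the estimate for $f=\log h$, it adds the weighted mean of $-4W(f-\bar f)$ to the derivative of the weighted mean $\bar f$. By the weighted Poincar\'e inequality, this is absorbed by the gradient term, up to $O(r^{-2})$. \QED

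Put $\rho(t)=\min(\sqrt t,D(t))$. Since $D$ decreases, $\rho(s)^2\ge\frac12\rho(t)^2$ for $t/2\le s\le t$.

\st{Lemma 3.3.} $W\le C\rho^{-2}$.

\st{Proof.} Let $p=7/4$. We first show that, at any time $t$ and with $r=\rho(t)$,
\begin{equation}\label{avW}
\av^m_{B(x,r)}W^p\le Cr^{-2p}.
\end{equation}
Let $\psi=\exp(-d(x,\cdot)/r)$, with the distance at time $t$. At every earlier time $|\nabla\log\psi|\le1/r$ and $r\le D$. Write $\langle\cdot\rangle$ for the mean with respect to $\psi\,dm$ at time $s\le t$, and put $y(s)=\langle W^p\rangle$. By (\ref{Lp}),
$$y'\le-\tfrac12\langle W^{p+1}\rangle+4y\langle W\rangle+Cr^{-2}y .$$
We have $\langle W^{p+1}\rangle\ge y^{1+1/p}$. By Lemma 3.1(d) and H\"older's inequality, $\langle W\rangle\le Ar^{-2}+\frac1{16}y^{1/p}$ for a large absolute $A$. Hence $y'\le-\frac14y^{1+1/p}+Cr^{-2}y$, and so $y(t)\le C(t^{-1}+r^{-2})^p$. At time $t$, $\int\psi\,dm\le Cm(B(x,r))$ by doubling. This proves (\ref{avW}).

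Now let $(x,t)$ maximize $\rho^2W$ over a compact time interval starting at 0. Put $r=W(x,t)^{-1/2}$, and suppose that $\rho(t)/r$ is large. Then $W\le2r^{-2}$ on $\Sigma\times[t-r^2,t]$. By Lemma 3.2(a), at some time $s$ in this interval the $m$-average of $W^p$ over $B(x,Cr)$ is at least $cr^{-2p}$. Lemma 3.1(b) and (\ref{avW}) then give
$$r^{-2p}\le C(\rho(s)/r)^3\rho(s)^{-2p}.$$
Since $2p>3$, this bounds $\rho(s)/r$, and therefore $\rho(t)/r$. \QED

\section{The subgradient estimate}

We have no pointwise bound for the torsion, so we avoid differentiating the equation in space. The first term on the right of (\ref{grad}) below is what will produce the coefficient $\frac18$.

\st{Lemma 4.1.} Fix a time. Let $B=B(x,r)$, where $x$ is not a cone point and $r\le c\rho$. Let $h$ be smooth, with $h(x)=0$ and $|Ph|\le A$ on $B$. Suppose that on $B$
$$\Delta\tilde h=0,\qquad\tilde h(x)=0,\qquad|\tilde h|\le S,\qquad|h|\le|\tilde h|+E .$$
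Then for $0<s\le\frac12$,
\begin{equation}\label{grad}
|\nabla h|(x)\le e^{C\av_B|\lambda|}\sup_{B(x,r/2)}|\nabla\tilde h|+\frac Cr\Big(sS+\frac{E+Ar^2}s\Big).
\end{equation}
In particular, taking $\tilde h=0$, we have $|\nabla h|(x)\le C(r^{-1}\sup_B|h|+rA)$.

\st{Proof.} {\it Step 1: the case $A=0$.} Here $h$ need only be defined on $B$. As a Riemann surface, $B$ is hyperbolic. Let $\pi$ be the universal covering of $B$ by the unit disc, with $\pi(0)=x$. Let $\omega^2g$ be the complete metric of curvature $-1$ on $B$. The function $\omega$ is continuous, vanishes at cone points, and satisfies $\Delta\log\omega=K+\omega^2$ elsewhere.

For $y\in B(x,r/2)$, $R<r/2$ and $d=d(y,\cdot)$, consider the maximum of $(R^2-d^2)\omega$ on $B(y,R)$. At that point the Laplacian comparison theorem gives $\omega^2\le4R^2(R^2-d^2)^{-2}$. Hence $\omega\le4/r$ on $B(x,r/2)$. By (\ref{K}), $\log(\omega/u)$ is subharmonic, so (R1) and Lemma 3.1(a) give $(\omega/u)(x)\le C/(ru_B)$. Also $4\Delta u\ge-Wu$, so $\sup_Bu\le Cu_B$ by Lemma 3.3, (R1) and doubling. Therefore
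\begin{equation}\label{schwarz}
\frac{\omega(x)}{u(x)}\sup_Bu\le\frac Cr .
\end{equation}

The equation $Ph=0$ means $4\Delta(uh)=k\,uh$. Since $k>0$, the positive and negative parts $w^\pm$ of $w=(uh)\circ\pi$ are subharmonic on the disc. They are continuous, have disjoint positivity sets, and vanish at 0. The monotonicity formula [ACF, Lemma 5.1] states that for such a pair
$$s^{-4}\int_{|z|<s}|\nabla w^+|^2\int_{|z|<s}|\nabla w^-|^2$$
is nondecreasing in $s$, all quantities being Euclidean. Its limit at $s=0$ is the square of one half of the area of the unit disc times $|\nabla w(0)|^2$. So the mean of $|\nabla w|^2$ over $\{|z|<s\}$ is at least $|\nabla w(0)|^2$. As $\Delta(w^2)\ge2|\nabla w|^2$, integrating in $s$ gives
$$|\nabla w(0)|^2\le\frac2{s^2}\av_{|z|=s}w^2 .$$
On $|z|=s$ we have $|w|\le(\sup_Bu)(|\tilde h\circ\pi|+E)$. There the harmonic function $\tilde h\circ\pi$ differs from its linear part by at most $CSs^2$. Hence
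$$|\nabla w(0)|\le\sup_Bu\,\big(|\nabla(\tilde h\circ\pi)(0)|+C(sS+E/s)\big).$$
Multiply by $\omega(x)/2u(x)$, which returns us to the metric $g$. Using $u\le1$ and (\ref{schwarz}), we get
$$|\nabla h|(x)\le\frac{|\nabla\tilde h|}u(x)+\frac Cr\Big(sS+\frac Es\Big).$$
Put $S_1=\sup_{B(x,r/2)}|\nabla\tilde h|$; we may assume $S_1>0$. Away from the zeros of $\nabla\tilde h$ we have $\Delta\log|\nabla\tilde h|=K$. By (\ref{K}), $\log^+(|\nabla\tilde h|/uS_1)$ is therefore subharmonic, and it is at most $|\lambda|$ on $B(x,r/2)$. By (R1), its value at $x$ is at most $C\av_B|\lambda|$. This proves (\ref{grad}) for $A=0$.

\smallskip
{\it Step 2: the general case.} Let $P\phi=0$ in $B$, with boundary value 1. By (\ref{dir}) and Lemma 3.3, $|\phi-1|\le\frac12$ if $c$ is small. Put $r_j=2^{-j}r$. Solve $Ph_j=0$ in $B(x,r_j)$ with the boundary values of $h$, and put $h'_j=h_j-h_j(x)\phi/\phi(x)$. Then $Ph_j'=0$, $h'_j(x)=0$, and $|h-h'_j|\le CAr_j^2$ by (\ref{dir}).

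Step 1 with $\tilde h=0$ gives $|\nabla(h'_{j+1}-h'_j)|(x)\le CAr_j$. The coefficients of $P$ are smooth near $x$, so $\nabla h'_j(x)\to\nabla h(x)$ by interior estimates. Summing over $j$ gives $|\nabla(h-h'_0)|(x)\le CAr$. Now apply Step 1 to $h_0'$, with $E+CAr^2$ in place of $E$. \QED

\st{Lemma 4.2.} Let $r\le\rho(t)/2$. Let $\mu'=2\mu^2$ and $0\le\mu\le Cr^{-2}$ on $[t-r^2,t]$. Put $S=\sup_{Q_r}|W-\mu|$. Then at $(x,t)$,
$$r|\nabla W|+r^2|\Delta_bW|\le CS .$$
If $\mu=0$, then also $r^2|W_t(x,t)|\le CS$, and $r^2|W_t(x,t)-W_t(x,t-\epsilon r^2)|\le CS\epsilon^\alpha$ for $0<\epsilon\le c$.

\st{Proof.} Rescale so that $r=1$. By Lemma 3.3, $W\le C$ and $S\le C$. Let $h$ and $q$ be as in Lemma 2.1. Test the first equation of (\ref{hq}) with $\chi^2h$ and then with $\chi^2h_t$, for cutoff functions $\chi$. This gives $\av^m_{Q_{1/2}}h_t^2\le CS^2$, and hence $\av^m_{Q_{1/2}}q^2\le CS^2$.

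Apply Lemma 3.2(a) and (b) to the second equation of (\ref{hq}). We find that $|q|\le CS$ on $Q_{1/4}$, with a H\"older bound of the same size. This bounds $\Delta_bW$. Lemma 4.1, applied to $W-W(x,t)$ on $B(x,c)$, then bounds $\nabla W$; cone points follow by continuity. If $\mu=0$, then $W_t=4q+W^2$, which gives the remaining claims. \QED

\section{The Harnack inequality: Proof of Theorems A and B}

Minimizing over $\eta$ shows that (\ref{main}) is equivalent to $2\Delta_b\log W\ge-\Lambda/t$. We treat the times with $t\ge D(t)^2$ first.

\st{Lemma 5.1.} If $t\ge D(t)^2$, then $|\Delta_b\log W|\le C/t$.

\st{Proof.} Define $t_*$ by $D(t_*)^2=t_*$. For $t\ge t_*$ we have $\rho=D$. A bounded number of applications of Lemma 3.2(c) gives $\max W(t-D^2/4)\le C\min W(t)$. By Lemma 3.3 and the maximum principle, it follows that
\begin{equation}\label{comp}
\max W\le C\min W\le CD^{-2}\qquad(t\ge t_*).
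\end{equation}
Let $\nu$ be the first positive eigenvalue of $-\Delta_b$ on $\Sigma$. By Lemma 3.1(b) and (c), $c\le\nu D^2\le C$. By (\ref{gap}), $\nu\ge\min W$. The Rayleigh quotient shows that, for almost every $t$,
\begin{equation}\label{nu}
(\log\nu)'\le4\max W-2\min W=2\min W+4\osc W .
\end{equation}
Put $Y=\int W^2dm$ and $I=\int|\nabla W|^2dm$. By (\ref{evol}) and (\ref{gap}),
\begin{equation}\label{I}
I'=6\int W|\nabla W|^2dm-8\int(\Delta_bW)^2dm\le-2\int(\Delta_bW)^2dm\le-2\nu I .
\end{equation}

We claim that $Y(t)\ge cY(t_*)$. Put $\phi=u(t)/u(t_*)$. By the Cauchy-Schwarz inequality and conformal covariance,
$$Y(t)^{1/2}\ge\frac{\int W\,dm}{m(\Sigma)^{1/2}}\bigg|_t=\frac{\int(4|\nabla\phi|^2+W\phi^2)dm}{(\int\phi^4dm)^{1/2}}\bigg|_{t_*}.$$
By (\ref{comp}) and the Sobolev inequality, the last quotient is at least $c\max W\cdot m(\Sigma)^{1/2}$ at time $t_*$. This proves the claim.

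Now define
$$E(t)=\frac{\osc W+D\max|\nabla W|+D^2\max|\Delta_bW|}{\min W},\qquad\tau(t)=\int_{t_*}^t\nu\,ds .$$
Lemma 4.2 with $\mu=0$ gives $E\le C$. In particular $I(t_*)\le CY(t_*)/t_*$.

Next put $t'=t-cD(t)^2$, and let $\mu$ start at time $t'$ from the $m$-mean of $W$. For small $c$ we have $\mu\le CD(t)^{-2}$ on $[t',t]$. By (\ref{hq}), $\int(W-\mu)^2dm\le CI(t')/\nu(t')$ on this interval. Lemmas 3.2(a) and 4.2, with (\ref{comp}), then give $E(t)^2\le CD(t)^2I(t')/Y(t)$. If $t'\ge t_*$, we conclude from (\ref{I}), the claim, and $\tau(t)-\tau(t')\le C$ that
\begin{equation}\label{E}
E(t)^2\le C\,\frac{D(t)^2}{t_*}\,e^{-2\tau(t)} .
\end{equation}
If $t'<t_*$, then $\tau(t)\le C$ and $D(t)^2\ge ct_*$, so (\ref{E}) follows from $E\le C$.

By (\ref{E}), $\osc W\le E\nu\le C\nu e^{-\tau}$. Hence $\int_{t_*}^t\osc W\,ds\le C$, and (\ref{nu}) gives
$$\nu(t)e^{-2\tau(t)}\le\frac C{t_*}\exp\Big(-2\int_{t_*}^t(\nu-\min W)ds\Big).$$
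The integrand is nonnegative. If $t>2t_*$, it is at least $c/t_*-1/t$ on $[t_*,t/2]$, by (\ref{ode}). In all cases, then, $\nu e^{-2\tau}\le Ct_*/t^2$. Inserting this in (\ref{E}) gives $E\le CD^2/t$. Finally, $|\Delta_b\log W|\le(E+E^2)D^{-2}\le C/t$. \QED

We turn to the times with $t\le D(t)^2$. Fix such a time and a point $x$ which is not a cone point. Rescale so that $t=1$. Then $W(\cdot,s)\le C/s$ for $s\le1$, and it suffices to show that
\begin{equation}\label{goal}
4|\nabla W|^2\le WW_t+CW^2\quad\mbox{at }(x,1).
\end{equation}
Put $\delta=W(x,1)$. By Lemma 4.2, (\ref{goal}) holds if $\delta$ is bounded below by an absolute constant. So we may take $\delta$ as small as we please.

In the rest of the proof, $g$, $u$, $\lambda$, $k$, $\Delta$, $dv$ and distances refer to time 1, unless a time is displayed. Put
$$N=\log(1/\delta),\qquad\Omega(a)=\{d(x,\cdot)\le a\sqrt N\},\qquad Q(a)=\Omega(a)\times[1-a,1].$$
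We will show that on such a region $W$ is very close to a solution of the ordinary heat equation. The next lemma is where the initial condition $u(0)=1$ is essential.

\st{Lemma 5.2.} There are absolute constants $a_0,\kappa\in(0,\frac14)$ such that, for small $\delta$,
$$W\le\delta^{4\kappa}\mbox{ on }Q(a_0),\qquad\av_{B(y,1)}|\lambda|\le\delta^{4\kappa}\mbox{ for }y\in\Omega(a_0).$$

\st{Proof.} Chaining Lemma 3.2(c) gives $W(y,s)\le Cs^{-C}e^{Cd(x,y)^2}\delta$ for $s\le\frac12$. So for a small absolute $a$ and $s_1=\delta^a$, we have $W\le\delta^{1/2}$ on $\Omega(a)\times[s_1,\frac12]$.

Let $y\in\Omega(a/2)$, $\beta=a/16$ and $\psi=\exp(-\beta\sqrt N\,d(y,\cdot))$. Outside $\Omega(a)$ we have $\psi^{1/2}\le\delta^{\beta a/4}$. By doubling, $\int W^2\psi\,dm\le C\delta^{\beta a/4}m(B(y,1))$ at time $\frac14$. By (\ref{Lp}) with $p=2$, this integral grows by a factor at most $e^{2\beta^2N}=\delta^{-\beta a/8}$ up to time 1. On $B(y,1)$ we have $\psi\ge e^{-\beta\sqrt N}$. So Lemma 3.2(a) bounds $W(y,s)$ by a positive power of $\delta$ for $\frac12\le s\le1$. Altogether,
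\begin{equation}\label{small}
W\le\delta^c\quad\mbox{on }\Omega(a/2)\times[s_1,1].
\end{equation}

Now let $y\in\Omega(a/4)$, $\psi=e^{-d(y,\cdot)}$, and let $F(s)=\int\psi\,dm$ at time $s$. Lemma 3.1(d) with $r=1$ and $A=s^{-1/2}$, together with $W\le C/s$, gives $0\le-F'\le Cs^{\alpha/2-1}F$. Hence, with $d\hat v$ the area element of $\hat g$,
$$\int\psi\,(1-u(s_1)^4)\,d\hat v=F(0)-F(s_1)\le Cs_1^{\alpha/2}F(1)\le Cs_1^{\alpha/2}|B(y,1)| .$$
Since $u\le u(s_1)\le1$, we have $|\lambda(s_1)|\,dv\le|\lambda(s_1)|u(s_1)^2d\hat v\le(1-u(s_1)^4)\,d\hat v$. Thus $\av_{B(y,1)}|\lambda(s_1)|\le Cs_1^{\alpha/2}$. By (\ref{small}), $|\lambda-\lambda(s_1)|\le\delta^c$ on $B(y,1)$. The lemma follows. \QED

\st{Lemma 5.3.} Suppose that $W\le\delta^\gamma$ on $Q(a)$, where $a\le a_0$ and $4\kappa\le\gamma<1$. There are $\tau>0$ and $0<a'\le\tau/2$, depending only on $a$, with the following property. If $\delta$ is small in terms of $a$, then there is a solution $0<V\le\delta^\gamma$ of $V_s=4\Delta V$ on $\Sigma\times[1-\tau,1]$ such that
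$$|W-V|\le\delta^{\gamma+\kappa}\quad\mbox{on }Q(a').$$

\st{Proof.} Constants in this proof may depend on $a$. Put $v(s)=u(s)W(s)$ and $\xi=\lambda(s)-\lambda$. Differentiating $u(s)^2\partial_su(s)=Lu(s)$ in $s$ gives $\partial_s(e^{2\xi}v)=4\Delta v-kv$. That is,
$$v_s-4\Delta v=G,\qquad G=-kv+(1-e^{2\xi})v_s+2e^{2\xi}Wv .$$
By Lemma 4.2, the last two terms of $G$ are bounded on $\Sigma\times[\frac12,1]$ and are $O(\delta^{2\gamma})$ on $Q(a/2)$.

To estimate $kv$, let $\chi$ be a cutoff which is a smooth nonincreasing function of $d(y,\cdot)$, equal to 1 on $B(y,1)$ and supported in $B(y,2)$. Then $\Delta\chi\ge-C$ as a distribution. Test $ku=Wu-4\Delta(1-u)$ with $\chi$. Since $0\le1-u\le\min(1,|\lambda|)$, we get
$$\av_{B(y,1)}ku\le C\av_{B(y,2)}\big(W(\cdot,1)+\min(1,|\lambda|)\big).$$
Also $v(s)\le CuW(s)$. With Lemma 5.2, we conclude that for $1-a/2\le s\le1$,
\begin{equation}\label{G}
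\av_{B(y,1)}|G|\le C\ \mbox{ for all }y,\qquad\av_{B(y,1)}|G|\le C\delta^{\gamma+4\kappa}\ \mbox{ for }y\in\Omega(a/4).
\end{equation}

Let $\tau\le a/2$, and let $V$ have the initial value $\min(v,\delta^\gamma)$ at time $1-\tau$. At that time $v-V$ is bounded and vanishes on $\Omega(a)$. Apply Duhamel's formula to $v-V$ and integrate over $B(y,1)$, where $y\in\Omega(a/8)$. Cover $\Sigma$ by unit balls with bounded overlap, and use (\ref{G}) and the Gaussian bound in (R3). This gives
$$\av_{B(y,1)}|v-V|\le C\delta^{\gamma+4\kappa}+Ce^{-ca^2N/\tau},$$
with $c$ absolute. Choose $\tau$ so that $ca^2/\tau\ge2$. Since $|W-v|\le|\lambda|W$, we obtain $\av_{B(y,1)}|W-V|\le C\delta^{\gamma+4\kappa}$.

For $s\ge1-\tau/2$, both $W$ and $V$ have gradient at most $C\delta^\gamma$ on $B(y,1)$, by Lemma 4.2 and (R3). Volume comparison now gives $|W-V|(y,s)\le C\delta^\gamma(r+r^{-2}\delta^{4\kappa})$ for every $r\le1$. Take $r=\delta^{4\kappa/3}$. \QED

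\st{Proof of Theorem A.} It remains to prove (\ref{goal}) for small $\delta$. The optimality of $\frac18$ is proved in section 7.

We first improve the exponent $\gamma$. In the situation of Lemma 5.3, put $\kappa'=\min(\kappa,1-\gamma)$. Then $V(x,1)\le2\delta^{\gamma+\kappa'}$. By (R3), at time 1 the function $\sqrt{\log(\delta^\gamma/V)}$ has gradient at most $1/(4\sqrt\tau)$. So $V(\cdot,1)\le\delta^{\gamma+2\kappa'/3}$ on $\Omega(a'')$, for some $a''\le a'$ depending only on $a$ and $\gamma$. Again by (R3), $V(y,s)\le2V(y,1)$ for $s\ge1-\tau/2$. Hence
$$W\le\delta^{\gamma+\kappa'/2}\quad\mbox{on }Q(a'').$$
We start from Lemma 5.2 and repeat this step until
\begin{equation}\label{gamma}
2(1-\gamma)<\alpha\kappa/4,
\end{equation}
where $\alpha$ is the exponent in Lemma 4.2. The number of steps is absolute, and so are the final values of $a$, $\gamma$ and $\tau$.

Apply Lemma 5.3 once more, and put $w=\delta^{-\gamma}W$, $\tilde w=\delta^{-\gamma}V$ and $r=\delta^{\kappa/2}$. Near $(x,1)$ we have $0<w,\tilde w\le1$ and $|w-\tilde w|\le r^2$. The derivative bounds of Lemma 4.2 and (R3) hold for $w$ and $\tilde w$ with absolute constants. Comparing difference quotients over a time interval of length $r$ gives
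\begin{equation}\label{wt}
|w_t-\tilde w_t|(x,1)\le Cr^\alpha .
\end{equation}

Next work at time 1 on $B=B(x,r)$. Let $e\in H^1_0(B)$ solve $\Delta e=\Delta\tilde w$, and put
$$h=w-w(x),\qquad\tilde h=\tilde w-e-(\tilde w-e)(x).$$
By (R2), Lemma 4.1 applies with $A=C$, $S=Cr$ and $E=Cr^2$. By Lemma 5.2, $\av_B|\lambda|\le Cr^{-2}\delta^{4\kappa}\le Cr$. Taking $s=\sqrt r$ in (\ref{grad}), we obtain
\begin{equation}\label{wx}
|\nabla w|(x,1)\le\sup_B|\nabla\tilde w|+C\sqrt r .
\end{equation}
By the Li-Yau inequality in (R3), $4|\nabla\tilde w|^2\le\tilde w\tilde w_t+\tilde w^2/\tau$ on $B$. The right side varies by at most $Cr$ on $B$. With (\ref{wt}) and (\ref{wx}), this gives
$$4|\nabla w|^2\le ww_t+w^2/\tau+C\delta^{\alpha\kappa/4}\quad\mbox{at }(x,1).$$
Since $w(x,1)=\delta^{1-\gamma}$, the last term is at most $w^2$ for small $\delta$, by (\ref{gamma}). This proves (\ref{goal}). Together with Lemma 5.1 and continuity at the cone points, it proves (\ref{main}). \QED

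\st{Proof of Theorem B.} Put $f=\log W$. By (\ref{evol}) and Theorem A,
$$f_t\ge4|\nabla_bf|^2+2W-2\Lambda/t .$$
Along a Legendrian path, therefore, $\frac d{dt}f(\gamma(t),t)\ge2W-2\Lambda/t-\frac1{16}|\dot\gamma|^2$. Integrate from $t_1$ to $t_2$. \QED

\section{The spherical case}

Let $\theta_0$ be the standard form on $S^3\subset\mathbb C^2$, normalized to have curvature 1. With respect to $\theta_0$, the function $x=|z_1|^2$ satisfies $\Delta_bx=1-2x$ and $|\nabla_bx|^2=x(1-x)$. For $H>0$, the curvature of $\theta_0/H$ is
\begin{equation}\label{WH}
W=2\Delta_bH-3H^{-1}|\nabla_bH|^2+H,
\end{equation}
where the derivatives refer to $\theta_0$.

\st{Proof of Theorem C.} For small $\epsilon$, the Riemannian metric obtained by adding $\epsilon^2\hat\theta^2$ to the Levi form has positive Ricci curvature. So the universal cover of $M$ is closed, and the developing map identifies it with the standard CR sphere. We lift the flow to this cover. The flow of $\hat T$ has compact closure in the CR automorphism group $PU(2,1)$, so it is conjugate into the diagonal torus. Hence we may assume
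$$\hat\theta=\theta_0/H,\qquad H=a|z_1|^2+b|z_2|^2,\qquad a\ge b>0 .$$
By (\ref{WH}), $W=3ab/H-(a+b)$. Its range is $[2b-a,2a-b]$, so $W>0$ means $a<2b$. The flow is $H_t=2WH$. It preserves this form of $H$, with
\begin{equation}\label{ab}
\dot a=2a(2b-a),\qquad\dot b=2b(2a-b).
\end{equation}
In particular the torsion stays zero. If $a=b$, then $W$ is constant in space and there is nothing to prove. So let $a>b$.

Direct computation, now with derivatives referring to $\theta_0/H$, gives
$$\Delta_bW=a^2-ab+b^2-W^2,\qquad|\nabla_bW|^2=\tfrac13(W+a+b)(W-2b+a)(2a-b-W).$$
Consequently
$$\Delta_b\log W=-\frac23W+\frac{(a+b)(2a-b)(2b-a)}{3W^2}.$$
This decreases in $W$. Its minimum, attained where $W=2a-b$, is $-3a(a-b)/(2a-b)$.

Put $r=a/b$. By (\ref{ab}), $ab(a-b)$ is a constant $\beta^3$, and
$$\dot r=-6r(a-b)=-6\beta(r^2-r)^{2/3}.$$
So $r$ decreases from its initial value $r_0<2$ to 1 during the life of the solution, and
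$$-2t\min\Delta_b\log W=\frac{6t\,r(a-b)}{2r-1}=\frac{(r^2-r)^{2/3}}{2r-1}\int_r^{r_0}\frac{ds}{(s^2-s)^{2/3}} .$$
The supremum over $1<r<r_0<2$ is $\Lambda_*$.

Finally put $y=(r-1)^{1/3}$. Since $s^2-s\ge r(s-1)$ for $s\ge r$, the expression defining $\Lambda_*$ is at most $3y^2(1-y)/(1+2y^3)$. This is less than $\frac13$, because $11y^3-9y^2+1\ge\frac{13}{121}$ on $[0,1]$. \QED

\section{Necessity of the hypotheses}

\st{Proof of Theorem D.} We now take $\hat\theta=\theta_0$ as the reference form, so that $L=4\hat\Delta_b-1$; it is no longer the initial form. Averages are over $S^3$ with its standard measure. For $\zeta\in\mathbb C^2$ with $|\zeta|<1$, put $B_\zeta(z)=|1-\bar\zeta\cdot z|^{-1}$. Formula (\ref{WH}) with $H=B_\zeta^{-2}$ gives
\begin{equation}\label{bubble}
-LB_\zeta=(1-|\zeta|^2)B_\zeta^3 .
\end{equation}
Let $1-|\zeta|^2=n^{-4}$. Since $z_1$ is uniformly distributed in the unit disc, $\av B_\zeta^2\le C\log n$. For the same reason, $\beta_n=\av B_\zeta$ tends to $\beta=\av|1-z_1|^{-1}<\infty$.

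Choose $\zeta_1,\dots,\zeta_n$ independently and uniformly on the sphere $1-|\zeta|^2=n^{-4}$. The expected value of $\av(\frac1n\sum B_{\zeta_j}-\beta_n)^2$ is at most $Cn^{-1}\log n$. So we can fix the points in such a way that
$$u_0=\frac1n\Big(1+\sum_{j=1}^nB_{\zeta_j}\Big)\longrightarrow\beta\quad\mbox{in }L^2\mbox{ as }n\to\infty .$$
We have $u_0\ge\frac12$. By (\ref{bubble}), the curvature $W_0$ of $u_0^2\theta_0$ satisfies
$$0<nW_0-u_0^{-3}\le1/n .$$

Fix $\tau$ with $e^{-\tau/\beta^2}<\epsilon$. Let $u^2\theta_0$ be the flow with initial value $u_0^2\theta_0$. By the long-time existence theorem of [Ho], it can be continued as long as $W$ stays bounded. Since $W_0\le9/n$, for large $n$ it exists on $[0,2\tau]$ and satisfies $0<W\le10/n$ there. Hence $tW\le\epsilon$ for large $n$, and $u/u_0\to1$ uniformly.

Let $\phi$ solve $\Box\phi=2W\phi$ with $\phi(0)=u_0^{-3}$. The function $nW$ solves the same linear equation. Also $\Box u^{-1}=u^{-3}>0$, and $\phi(0)\le4u_0^{-1}$. For large $n$, the maximum principle gives
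$$0\le nW-\phi\le2/n,\qquad0\le u\phi\le8 .$$
Moreover $\partial_t(u^3\phi)=u^3P\phi=L(u\phi)$. Putting $y(t)=\av(u\phi)$, we get
$$\av(u^2\cdot u\phi)=1-\int_0^ty\,ds .$$
Since $u\to\beta$ in $L^2$ and $u\phi$ is bounded, the left side is $\beta^2y+o(1)$, uniformly in $t$. By Gronwall's lemma, $y\to\beta^{-2}e^{-t/\beta^2}$. Therefore $n\av(u_0W)$ has the same limit, and
$$\frac{\av(u_0W(\cdot,2\tau))}{\av(u_0W(\cdot,\tau))}\longrightarrow e^{-\tau/\beta^2}<\epsilon .$$
So for large $n$ there is a point $x$ with $W(x,2\tau)<\epsilon W(x,\tau)$. An inequality $\partial_tW+CW^2+CW/t\ge0$ would make this ratio at least $2^{-C(1+\epsilon)}$, which is impossible for small $\epsilon$. \QED

\st{Optimality of the coefficient $\frac18$ in Theorem A.} Suppose that (\ref{main}) always holds with some $\Lambda$ and with a number $\beta>0$ in place of $\frac18$. Take a smooth metric $\hat g$ on $S^2$ whose curvature $\hat W$ is nonnegative and vanishes near a point $x$. Let $R>0$ be the distance from $x$ to $\{\hat W>0\}$. Approximate $\hat g$ smoothly by positively curved metrics of the same area. After a scaling, these are the quotient metrics of circle bundles satisfying the hypotheses of Theorem A. For a short time their flows converge smoothly to the flow with initial data $\hat g$.

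Integrating as in the proof of Theorem B and passing to the limit, we get for that flow
$$W(y,t)\ge W(z,s)\Big(\frac st\Big)^{2\Lambda}\exp\Big(-\frac{\beta\,\hat d(y,z)^2}{2(t-s)}\Big),\qquad s<t .$$
Fix a small $\epsilon>0$. Take $s=\epsilon t$, and $z$ with $\hat W(z)>0$ and $\hat d(x,z)<R+\epsilon$. For small $t$, the integral of $W^2$ over $\{\hat d(x,\cdot)<\epsilon\}$ is then at least $\exp\big(-\frac{\beta(R+2\epsilon)^2}{(1-\epsilon)t}-O(1)\big)$.

On the other hand, apply (\ref{Lp}) with $p=2$ and $\psi=\exp(-R\,\hat d(x,\cdot)/4t)$ on the time interval $[0,t]$. It shows that the same integral is at most $\exp\big(-\frac{R^2-2\epsilon R}{8t}+O(1)\big)$. Letting $t\to0$ and then $\epsilon\to0$ gives $\beta\ge\frac18$. \QED

\end{document}
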